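\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Porous forcings and hyperfinite equivalence of generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

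\begin{document}

\maketitle

\begin{abstract}
We prove that equivalence of generics is hyperfinite for all forcings that keep the ground model reals non-meager, all forcings with the Laver property, all definably $\sigma$-centered forcings (such as Hechler forcing) and the L\'evy collapses. For forcings that keep the ground model reals non-null, we show that all subforcings give hyper-hyperfinite relations exactly when no random real is added. We also construct a ccc forcing whose relation is not hyperfinite, although none of its extensions is a random extension of an intermediate model.
\end{abstract}

Given a countable transitive model $M$ of $\ZFC$ and a forcing $\bbP\in M$, Smythe \cite{Smythe} equips the Polish space $\Gen^\bbP_M$ of $M$-generic filters with the countable Borel equivalence relation
\[ G\equiv^\bbP_M H \iff M[G]=M[H]. \]
One may replace $\bbP$ by its Boolean completion $\bbB$ in $M$. By the Vop\v{e}nka--H\'ajek theorem the classes are then the orbits of $\Aut^M(\bbB)$ (\cite[Lemma~2.7, Theorem~2.16]{Smythe}). Smythe showed that for random forcing the relation is not amenable \cite[Section~4]{Smythe}. So it is not even hyper-hyperfinite, that is, an increasing union of hyperfinite relations. He asked which other classical forcings give a hyperfinite relation.

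Hyperfiniteness was proved for Prikry forcing by Calderoni and Sinapova \cite{CS}, and further examples were given by Chen \cite{Chen}. De Bondt \cite{DeBondt} proved it for the class of \emph{spongy} forcings, which contains Sacks, Miller, Laver and Miller-style Namba forcing and all forcings that add no reals. Cohen forcing was settled by Smythe \cite{SmytheCohen} and Mathias forcing by Weltsch \cite{Weltsch}. We show that $\equiv^\bbP_M$ is hyperfinite in each of the following cases:
\begin{itemize}
\item $\bbP$ is \emph{porous} (Proposition~\ref{p:porous}). This class contains the spongy forcings, the forcings that keep the ground model reals non-meager, and the definably $\sigma$-centered forcings, among them Hechler forcing.
\item $\bbP$ has the Laver property (Proposition~\ref{p:laver}).
\item $\bbP$ is a L\'evy collapse (Proposition~\ref{p:collapse}).
\end{itemize}
The first two cases include the hyperfiniteness theorems of \cite{CS,DeBondt,SmytheCohen,Weltsch}.

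We then ask whether random reals are the only obstruction. For forcings that keep the ground model reals non-null, Corollary~\ref{c:iff} gives a positive answer. On the other hand, Proposition~\ref{p:counter} refutes the natural guess that $\equiv^\bbP_M$ is hyperfinite unless some $M[G]$ is a random extension of an intermediate model. We do not obtain a characterization for all forcings; see Remark~\ref{r:open}.

\medskip

Throughout, $\bbB$ is a complete Boolean algebra in $M$ and $X=\Gen^\bbB_M$. The letter $\Gamma$ denotes a finitely generated subgroup of $\Aut^M(\bbB)$, and $E_\Gamma$ is its orbit relation on $X$. We write $\gamma G$ for $\gamma[G]$. Let $\Fix(\bbB|\Gamma)$ be the complete subalgebra of elements fixed by $\Gamma$, and put $M_\Gamma[G]=M[G\cap\Fix(\bbB|\Gamma)]$. In this notation, $\bbB$ is spongy if $M_\Gamma[G]=M[G]$ for all $\Gamma$ and $G$. We weaken this as follows.

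\begin{definition}\label{d:porous}
$\bbB$ is \emph{porous} if the following hold for all $\Gamma$, all $G\in X$ and all $K\in M\cap\omega^\omega$.
\begin{enumerate}
\item[(P1)] Every $z\in M[G]\cap\prod_nK(n)$ agrees infinitely often with some $g\in M_\Gamma[G]\cap\omega^\omega$.
\item[(P2)] If $(L_n)\in M[G]$ is a sequence of sets $L_n\subseteq\omega\setminus n$ with $|L_n|\le K(n)$, then there is $A\subseteq\omega$ in $M_\Gamma[G]$ such that $L_n\subseteq A$ for infinitely many $n$ and $L_n\cap A=\emptyset$ for infinitely many $n$.
\end{enumerate}
\end{definition}

\begin{example}\label{e:category}
We may assume $K\geq2$. The witnesses for (P1) form a comeager subset of $\prod_nK(n)$, and those for (P2) form a comeager subset of $\mathcal P(\omega)$. Hence $\bbB$ is porous if the reals of $M_\Gamma[G]$ are always non-meager in $M[G]$. In particular, spongy algebras are porous, and so is every algebra that forces $M\cap2^\omega$ to be non-meager.
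\end{example}

\begin{example}\label{e:centered}
Call $\bbP\subseteq\omega^\omega$ \emph{definably $\sigma$-centered} if its order and its incompatibility relation are analytic and $\bbP=\bigcup_{i<\omega}P_i$ with each $P_i$ analytic and centered. Then $\bbB=\RO(\bbP)$ is porous, with witnesses in $M$. The proof of (P2) is a block version of the preservation of splitting families by Hechler forcing \cite{BD} and by Souslin ccc forcing \cite{JS}.

Work in $M$ and extend each $P_i$ to an ultrafilter $U_i$ on $\bbB$. For (P1), let $\dot z$ name an element of $\prod_nK(n)$, and let $i(n)$ take every value infinitely often. Choose $g(n)$ with $\bv{\dot z(n)=g(n)}\in U_{i(n)}$. Every condition is compatible with infinitely many of these Boolean values, so $g$ is forced to be a witness. Definability was not used here, so (P1) holds for every $\sigma$-centered forcing.

For (P2), let $(\dot L_n)$ name a sequence as in the definition, with $K\ge1$. The set $t_{i,n}=\{k:\bv{k\in\dot L_n}\in U_i\}$ is a finite subset of $\omega\setminus n$. Put
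\[ B_{i,n}=\{A\supseteq t_{i,n} : (\exists p\in P_i)\ p\Vdash\dot L_n\not\subseteq A\}. \]
Fix a countable maximal antichain deciding $\dot L_n$. Then $p\Vdash\dot L_n\not\subseteq A$ says that $p$ is incompatible with each member whose value is contained in $A$. So $B_{i,n}$ is analytic.

We claim that $B_{i,n}$ is meager. Otherwise it is comeager in some $\{A:A\cap m=s\}$ with $t_{i,n}\subseteq s$. For comeager many $\pi:\omega\setminus m\to K(n)+1$, all the sets $A_j=s\cup\{k\ge m:\pi(k)\ne j\}$ with $j\le K(n)$ then lie in $B_{i,n}$. Since $\dot L_n$ has at most $K(n)$ elements,
\[ \bv{\dot L_n\cap m\subseteq t_{i,n}}\le\bigvee_{j\le K(n)}\bv{\dot L_n\subseteq A_j}. \]
The left side is in $U_i$, so some $\bv{\dot L_n\subseteq A_j}$ is in $U_i$. This contradicts $A_j\in B_{i,n}$.

Thus comeager many $A$ avoid all $B_{i,n}$ and contain, for each $i$, infinitely many of the sets $t_{i,n}$. Such an $A$ is forced to contain infinitely many $\dot L_n$. Choose $A$ so that both $A$ and $\omega\setminus A$ are of this kind.
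\end{example}

We will build graphs on $X$ from data in $M$. A function $\varphi$ on $X$ is \emph{named} if there is a name $\tau\in M$ with $\varphi(G)=\tau^G$ for all $G$. A subset of $X$ is named if its characteristic function is. A relation $R\subseteq E_\Gamma$ is named if $G\mapsto\{\gamma\in\Gamma:G\mathrel{R}\gamma G\}$ is. A \emph{named sequence} is one given by a sequence of names that lies in $M$. Named sets and relations are Borel.

The model $M[G]$ contains the orbit $\Gamma G$ and the restriction of each named object to it, and this model is the same for all points of the orbit. So by the maximum principle, anything constructed orbit by orbit from named objects by an absolute definition is again named. We use this without comment.

We can also make \emph{invariant choices}. Suppose that $R\subseteq E_\Gamma$ is a named equivalence relation, and that for each $G$ some real in $M_\Gamma[G]$ has a given absolute property with respect to $[G]_R$. Fix in $M$ a well-order of the nice $\Fix(\bbB|\Gamma)$-names for reals, and take the value of the first name that works. This choice is named. It is constant on $R$-classes because $G\cap\Fix(\bbB|\Gamma)$ is constant on orbits.

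From now on a \emph{graph} is a named locally finite graph on $X$ contained in some $E_\Gamma$. The graph $\cG^r$ joins distinct points at $\cG$-distance at most $r$. The \emph{components} of a set $Y\subseteq X$ are those of the subgraph induced on $Y$.

\begin{definition}
A graph \emph{splits} if there is a named set $U$ such that all components of $U$ and of $X\setminus U$ are finite. An \emph{exhaustion} of a graph is a named increasing sequence of sets $Z_n$ with union $X$, each of which has finite components.
\end{definition}

If the Schreier graph of $\Gamma$ has an exhaustion, then the components of the $Z_n$ witness that $E_\Gamma$ is hyperfinite. If this holds for all $\Gamma$, then $\equiv^\bbB_M$ is hyper-hyperfinite. To get hyperfiniteness we must handle an enumeration of $\Aut^M(\bbB)$ that need not lie in $M$. The next lemma gives two ways of doing so. Part (a) abstracts the proof in \cite{SmytheCohen}, which is credited there to GPT-6 prompted by Vidny\'anszky and is based on the asymptotic separation method of \cite{CJMST}.

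\begin{lemma}\label{l:central}
Each of the following implies that $\equiv^\bbB_M$ is hyperfinite.
\begin{enumerate}
\item[(a)] Every graph splits.
\item[(b)] For every $\Gamma$ and every named sequence of graphs $\cG_k\subseteq E_\Gamma$ with small degrees, there is a named sequence of sets $Z_k$ with small $\cG_k$-components such that each $G\in X$ lies in all but finitely many $Z_k$.
\end{enumerate}
In \textup{(b)}, ``small'' may be read in both places as ``finite'', or in both places as ``at most $K(k)$, for some $K\in M$''.
\end{lemma}

\begin{proof}
Enumerate $\Aut^M(\bbB)$ as $\{\gamma_j:j<\omega\}$ and let $\Gamma_j=\langle\gamma_i:i<j\rangle$.

(a) We define an increasing sequence of named equivalence relations $F_j\subseteq E_{\Gamma_j}$ with finite classes. Let $F_0$ be equality. Given $F_j$, let $\cH$ be the graph that joins $F_j$-related points and joins $G$ to $\gamma_iG$ for $i\le j$. Let $U$ split $\cH^4$, and let $U'$ be its $F_j$-saturation. The $\cH^2$-components of $X\setminus U'$ are finite. So are those of $U'$, since each lies in the $F_j$-saturation of an $\cH^4$-component of $U$. Take these components as the classes of $F_{j+1}$. Then $F_j\subseteq F_{j+1}$. Each set $\{\gamma_iG:i\le j\}$ has $\cH$-diameter at most $2$, so it meets at most two $F_{j+1}$-classes.

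Hence each $\equiv^\bbB_M$-class consists of at most two classes of the hyperfinite relation $\bigcup_jF_j$. A countable Borel equivalence relation with a hyperfinite subrelation of finite index is hyperfinite \cite[Proposition~1.3(vii)]{JKL}.

(b) For each $j$ we define a named increasing sequence $(F^j_k)_{k<\omega}$ of equivalence relations with small classes and union $E_{\Gamma_j}$, such that $F^j_k\subseteq F^{j+1}_k$. The diagonal $(F^k_k)_k$ then witnesses hyperfiniteness.

Let each $F^0_k$ be equality. Given the $j$th sequence, let $\cH_k$ join $F^j_k$-related points and join $G$ to $\gamma_jG$. Apply the hypothesis to the graphs $\cH_k^3$ to get sets $Z_k$. Put $Z_k'=\bigcap_{l\ge k}Z_l$, and let $F^{j+1}_k$ be generated by $F^j_k$ and the pairs $(G,\gamma_jG)$ with $G\in Z'_k$. These relations increase to $E_{\Gamma_{j+1}}$.

If an $F^{j+1}_k$-class misses $Z'_k$, it is an $F^j_k$-class. Otherwise its intersection with $Z_k'$ is $\cH_k^3$-connected, hence small, and the whole class lies within $\cH_k$-distance $2$ of this intersection. So all classes are small.
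\end{proof}

To check these hypotheses we need named versions of two standard tools: the colourings of \cite{KST}, and marker constructions of the kind used in \cite{CJMST}.

\begin{lemma}\label{l:colour}
Every graph has a named proper colouring by $\omega$, and by $D+1$ colours if its degrees are at most $D$. A named sequence of graphs in $E_\Gamma$ has a named sequence of such colourings.
\end{lemma}

\begin{proof}
In $M$, choose for each $\gamma\in\Gamma$ a maximal $a_\gamma\in\bbB$ with $a_\gamma\wedge\gamma(a_\gamma)=0$. Suppose $\gamma G\ne G$ and pick $c\in G\setminus\gamma G$. Then $b=c\wedge\neg\gamma^{-1}(c)$ is in $G$ and $b\wedge\gamma(b)=0$. It follows that $G$ contains one of $a_\gamma$, $\gamma(a_\gamma)$ and $\gamma^{-1}(a_\gamma)$. Otherwise, removing these three elements from $b$ would leave a non-zero element that could be added to $a_\gamma$. Whichever of the three lies in $G$ is disjoint from its $\gamma$-image, so it is not in $\gamma G$.

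Thus the countably many elements $\delta(a_\gamma)$, for $\gamma,\delta\in\Gamma$, give a named map $s:X\to2^\omega$ that is injective on orbits. Colour $G$ by the shortest initial segment of $s(G)$ that is not an initial segment of $s(H)$ for any neighbour $H$. To get $D+1$ colours, recolour greedily, one colour class at a time. The construction is uniform in the graph.
\end{proof}

For an exhaustion $(Z_n)$, let $\rho(G)=\min\{n:G\in Z_n\}$. Let $L_n(G)$ be the set of values of $\rho$ on the outer boundary of the component of $G$ in $Z_n$, with $L_n(G)=\emptyset$ if $G\notin Z_n$. All these values exceed $n$.

\begin{lemma}\label{l:markers}
Let $\cG$ be a graph.
\begin{enumerate}
\item Let $(Y_n)$ be a named increasing sequence of sets with union $X$, and let $d_n$ be the path metric of the subgraph induced on $Y_n$. Let $(A_n)$ be a named sequence of sets $A_n\subseteq Y_n$ whose distinct points have $d_n$-distance greater than $4\cdot5^n$. Suppose each component of $\cG$ has a point lying in infinitely many $A_n$. Then
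\[ Z_n=\bigcup_{k\le n}\{G\in Y_k:d_k(G,A_k)\le5^k\} \]
is an exhaustion, and the components of $Z_n$ have $d_n$-diameter less than $5^{n+1}$.
\item Let $(Z_n)$ be an exhaustion, and let $G\mapsto A_G\subseteq\omega$ be named and constant on the components of $\cG$. Suppose that for each $G$ we have $L_n(G)\subseteq A_G$ infinitely often and $L_n(G)\cap A_G=\emptyset$ infinitely often. Then $\cG$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $Z_n$ cover $X$ by the assumption on the $A_n$. We bound the diameters by induction, starting from $Z_{-1}=\emptyset$. The set $Z_n$ is the union of $Z_{n-1}$ and the $d_n$-balls of radius $5^n$ around the points of $A_n$. Suppose two distinct balls were connected in $Z_n$. The interior of a shortest such connection lies in a single component of $Z_{n-1}$. So two centres would be within distance $2\cdot 5^n+2+(5^n-1)\le4\cdot5^n$, which is impossible. Hence each component of $Z_n$ is a component of $Z_{n-1}$ or lies within distance $2\cdot5^n$ of one centre.

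(2) Let $U=\{G:\rho(G)\in A_G\}$. If $G\in U$, choose $n\ge\rho(G)$ with $L_n(G)\cap A_G=\emptyset$. No path in $U$ can leave the component of $G$ in $Z_n$, so the component of $G$ in $U$ is finite. The case $G\notin U$ is symmetric.
\end{proof}

We can now treat the three classes listed at the beginning.

\begin{proposition}\label{p:porous}
If $\bbB$ satisfies \textup{(P1)}, then $\equiv^\bbB_M$ is hyper-hyperfinite. If $\bbB$ is porous, then $\equiv^\bbB_M$ is hyperfinite.
\end{proposition}

\begin{proof}
Let $\cG\subseteq E_\Gamma$ be a graph, and let $Y_n$ be the set of points of degree at most $n$. Lemma~\ref{l:colour} gives a named sequence of colourings $c_n$ that distinguish points of $Y_n$ at $d_n$-distance at most $4\cdot5^n$. The number of colours of $c_n$ is bounded by a function of $n$ in $M$. Put $c_n=0$ outside $Y_n$.

By (P1) we can choose invariantly, for each component of $\cG$, a function $g$ such that some point $H$ of the component has $c_n(H)=g(n)$ infinitely often. On that component let $A_n=\{G\in Y_n:c_n(G)=g(n)\}$. Lemma~\ref{l:markers}(1) gives an exhaustion $(Z_n)$. This proves the first statement.

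Since $Z_n\subseteq Y_n$, the components of $Z_n$ have at most $(n+1)^{5^{n+1}}$ points, each of degree at most $n$. So $|L_n(G)|$ is bounded by a function of $n$ in $M$, and (P2) applies to $(L_n(G))_n$. If $G$ and $H$ lie in the same component of $\cG$, then $L_n(G)=L_n(H)$ for all large $n$. We can therefore choose the witnesses $A_G$ invariantly on components. By Lemma~\ref{l:markers}(2) the graph splits, and Lemma~\ref{l:central}(a) applies.
\end{proof}

Recall that $\bbB$ has the \emph{Laver property} if for every $z\in M[G]\cap\omega^\omega$ bounded by a function in $M$ there is $S\in M$ with $z(k)\in S(k)$ and $|S(k)|\le2^k$ for all $k$.

\begin{proposition}\label{p:laver}
If $\bbB$ has the Laver property, then $\equiv^\bbB_M$ is hyperfinite.
\end{proposition}

\begin{proof}
We verify Lemma~\ref{l:central}(b) with the second reading of ``small''. Let $(\cG_k)$ be given and put $w_k=k2^k$. Let $(c_k)$ be a named sequence of proper colourings of the graphs $\cG_k^{w_k}$, with the numbers of colours bounded by a function in $M$. Enumerate $\Gamma=\{\delta_i:i<\omega\}$ in $M$.

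Apply the Laver property to $k\mapsto(c_k(\delta_iG))_{i<k}$. This gives $S\in M$ with $|S(k)|\le w_k$ such that every $H\in\Gamma G$ has $c_k(H)\in S(k)$ for all large $k$. Choose such an $S$ invariantly on each orbit, and let $Z_k=\{G:c_k(G)\in S(k)\}$. A $\cG_k$-connected set of $w_k+1$ points uses $w_k+1$ colours. So the components of $Z_k$ have at most $w_k$ points.
\end{proof}

Combining these propositions with Examples~\ref{e:category} and~\ref{e:centered} and standard properties of the forcings involved (see \cite{BJ}) gives the following.

\begin{corollary}
Equivalence of generics is hyperfinite for:
\begin{itemize}
\item Hechler forcing, eventually different forcing, and the Mathias--Prikry and Laver--Prikry forcings of any analytic filter;
\item $\Add(\omega,\kappa)$, for every $\kappa$;
\item Mathias, Laver, Miller, Sacks and Silver forcing, and all their countable support iterations.
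\end{itemize}
It is hyper-hyperfinite for every $\sigma$-centered forcing.
\end{corollary}

\begin{proposition}\label{p:collapse}
Equivalence of generics is hyperfinite for $\Col(\omega,\kappa)$ for every infinite cardinal $\kappa$ of $M$, and for $\Col(\omega,{<}\kappa)$ if $\kappa$ is regular and uncountable in $M$.
\end{proposition}

\begin{proof}
First suppose that $\bbB$ has a dense set $D$ of size at most $\kappa$ and that $\dot f$ names a surjection $\omega\to\kappa$. Let $\cG$ be a graph with path metric $d$. Let $(c_n)$ be a named sequence of proper $\omega$-colourings of the graphs $\cG^{4\cdot5^n}$. In $M$, list $D\times\omega$ as $((p_\xi,j_\xi):\xi<\kappa)$. We choose recursively $n_\xi<\omega$, a non-zero $b_\xi\le p_\xi$ and a finite set $W_\xi\subseteq\kappa$.

Pick $\alpha_\xi\in\kappa\setminus\bigcup_{\eta<\xi}W_\eta$ and $i$ such that $p_\xi\wedge\bv{\dot f(i)=\alpha_\xi}\ne0$. Pick $n=n_\xi\ge\max(i,j_\xi)$ of the same parity as $j_\xi$. Let $b_\xi\le p_\xi\wedge\bv{\dot f(i)=\alpha_\xi}$ decide both $c_n(G)$ and the finite set
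\[ \{\dot f^H(i'):i'\le n,\ d(G,H)\le4\cdot5^n\}, \]
where $G$ is the generic filter. Let $W_\xi$ be the value decided for this set.

Let $A_n$ be the set of $G$ that contain some $b_\xi$ with $n_\xi=n$. Suppose that $G,H\in A_n$ are within distance $4\cdot5^n$, as witnessed by $b_\eta\in G$ and $b_\xi\in H$ with $\eta\le\xi$. If $\eta<\xi$, then $\alpha_\xi\in W_\eta$, contrary to the choice of $\alpha_\xi$. So $\eta=\xi$. Then $c_n(G)=c_n(H)$, and hence $G=H$. By density, each $G$ lies in $A_n$ for infinitely many even and infinitely many odd $n$.

Apply Lemma~\ref{l:markers}(1) with $Y_n=X$. If $G\in Z_n\cap A_{n+1}$, the diameter bound shows that $L_n(G)\subseteq\{n+1\}$. So Lemma~\ref{l:markers}(2) applies with $A_G$ the set of even numbers, and $\cG$ splits.

Now let $\bbB=\RO(\Col(\omega,{<}\kappa))$ and let $\cG\subseteq E_\Gamma$ be a graph. By the $\kappa$-cc and a closure argument, there is $\alpha<\kappa$ of countable cofinality such that $\bbA=\RO(\Col(\omega,{<}\alpha))$ is $\Gamma$-invariant and contains the countably many Boolean values defining $\cG$, as well as the elements $a_\gamma$ from Lemma~\ref{l:colour}. The map $G\mapsto G\cap\bbA$ is equivariant and injective on orbits. It carries $\cG$, orbit by orbit, isomorphically onto a graph on $\Gen^\bbA_M$. The algebra $\bbA$ has a dense set of size $|\alpha|$ and makes $\alpha$ countable. So that graph splits by the first part, and the splitting pulls back to $\cG$. In both cases Lemma~\ref{l:central}(a) applies.
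\end{proof}

Every forcing embeds completely into a collapse, so adding a random real does not by itself prevent hyperfiniteness. It does prevent it for some \emph{subforcing}, by which we mean a complete subalgebra of some $\bbB{\restriction}b$. We now prove a converse for forcings that keep the ground model reals non-null. Property (P1) may fail here, and we replace it by a randomly chosen coding of the colours. Below, $\lambda$ is Lebesgue measure on $2^\omega$.

\begin{proposition}\label{p:null}
Suppose that $\bbB$ forces $M\cap2^\omega$ to be non-null and adds no random real over $M$. Then $\equiv^\bbB_M$ is hyper-hyperfinite. If $\bbB$ is also $\omega^\omega$-bounding, then $\equiv^\bbB_M$ is hyperfinite.
\end{proposition}

\begin{corollary}\label{c:iff}
Suppose that $\bbB$ forces $M\cap2^\omega$ to be non-null. Then $\bbB$ adds no random real if and only if $\equiv^\bbA_M$ is hyper-hyperfinite for every subforcing $\bbA$. If $\bbB$ is also $\omega^\omega$-bounding, the same holds with ``hyperfinite'' in place of ``hyper-hyperfinite''.
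\end{corollary}

\begin{proof}
The hypotheses of Proposition~\ref{p:null} pass to subforcings. Conversely, a name for a random real below some $b$ generates a subforcing isomorphic to the measure algebra, whose relation is not hyper-hyperfinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:dummy}]
\end{proof}

\end{document}
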